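\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,bm}

\title{Resonant Cross-correlations between Pulsar Timing and Bound Solar System Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Existing predictions for the correlation between pulsar timing and asteroid astrometry in a stochastic gravitational-wave background treat the asteroid and the observer as free masses. Both are bound to the Sun, with orbital frequencies inside the pulsar timing band. We derive the correlation functions for arbitrary elliptic orbits of source and observer, in elementary closed form for circular orbits. The patterns of Fink, Contaldi and Mentasti are the high-frequency limit. At low frequency the correlation vanishes, and at orbital harmonics it has double poles. We show that the resonant signal survives a fit of all orbital elements: the cross-correlation signal-to-noise ratio (SNR) grows as the square of the survey duration, with a coefficient that we find exactly for any eccentricity. For an idealised main-belt ring seen from the Earth we also prove a finite-duration lower bound, using a statistic that is insensitive to errors in the Earth's position. After ten years the SNR exceeds the free-mass prediction by a factor of at least five for a black-hole-binary background and ten for a flat characteristic strain. A detection remains out of reach at present astrometric precision.}

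\begin{document}
\maketitle

\section{Introduction}
Pulsar timing arrays (PTAs) have found evidence for a stochastic gravitational-wave background (SGWB) at nanohertz frequencies \cite{nanograv}, through the angular correlation predicted by Hellings and Downs \cite{hd}. The same gravitational waves (GWs) displace the apparent positions of sources on the sky \cite{book}. Correlating the two effects would test the signal with an unrelated measurement technique. For distant sources, the correlation functions \cite{qin,inomata} and the optimal statistic \cite{boddy} are known.

Mentasti and Contaldi proposed asteroids as astrometric targets \cite{asteroids}, since the Vera C. Rubin Observatory will track millions of them. Fink, Contaldi and Mentasti \cite{fink} then computed the correlation of these nearby targets with pulsars, and found frequency-independent quadrupolar patterns. Perna et al.\ obtained angular spectra at arbitrary source distance and applied them to the main belt \cite{perna}. Most recently, Zhou and Li gave closed forms for arbitrary distances and polarisations \cite{zhou}. All four works keep the source and the observer at fixed synchronous coordinates, and so omit the Sun's attraction. However, a main-belt asteroid has an orbital frequency of $5$--$10$~nHz and the Earth one of $32$~nHz. Neither responds as a free mass in the PTA band.

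The resonant response of an orbit to GWs has a long history of its own \cite{mashhoon,turner}. An SGWB makes the orbital elements diffuse \cite{mch,hui,blas}, and the resulting drift in orbital phase greatly improves the sensitivity of laser ranging \cite{foster,gouttenoire}. Ref.~\cite{foster} also considers correlations between different orbits. We take the resonance mechanism from that literature. What is new here, to our knowledge, is the correlation function between pulsars and bound orbits, and the SNR with which it can be measured once the orbits have been fitted.

Section~\ref{obs} defines the observables and relates the strain in the solar system to the pulsar redshifts. Section~\ref{resp} solves for the orbital response, and Section~\ref{corr} gives the correlation functions, \eqref{general} and \eqref{circular}. Section~\ref{snr} derives the long-duration SNR, \eqref{law}. Section~\ref{forecast} proves the finite-duration bound \eqref{bound} and evaluates it. Section~\ref{disc} discusses the limitations.

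\section{Astrometric, Ranging, and Timing Observables}\label{obs}
We work in general relativity, to first order in the strain. We keep the leading order in $v/c$ and $\omega a/c$, where $v$ and $a$ are an orbital speed and semi-major axis and $\omega=2\pi f$. Both ratios are of order $10^{-4}$ in our application. The solar system then feels the SGWB only through the symmetric traceless tensor $h_{ij}(t)$, the sum of all the waves evaluated at the Sun. For a stationary, isotropic background,
\begin{align}\label{hh}
\langle h_{ij}(t)h_{kl}(t')\rangle=\frac15\Lambda_{ijkl}\int_{-\infty}^{\infty}df\,S_h(|f|)\,e^{i\omega(t-t')}\,,
\end{align}
where $\Lambda$ projects onto symmetric traceless tensors and $S_h=h_c^2/f$ is the one-sided spectrum used by PTAs. We also write $H=S_h/16\pi$, which gives the normalisation of the correlation patterns in \cite{fink}.

A wave travelling along $\hat q$ gives a pulsar in direction $\hat p$ the Earth-term redshift
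\begin{align}
z(t,\hat p)=\frac12\frac{\hat p^i\hat p^jh_{ij}(t)}{1+\hat q\cdot\hat p}\,.
\end{align}
As usual, we treat the pulsar terms as independent noise. Including them, each redshift has the one-sided spectrum $S_h/3$.

The local strain can be read off from the quadrupole of the redshift map (see \cite{gair,qin} for the full harmonic expansion). With $Q_{ij}(\hat p)=\hat p_i\hat p_j-\delta_{ij}/3$,
\begin{align}\label{inversion}
h_{ij}(t)=12\int\frac{d^2\hat p}{4\pi}\,Q_{ij}(\hat p)\,z(t,\hat p)\,.
\end{align}
To see this, take $\hat q$ along the polar axis, so that $z=\frac12(1-\cos\theta)(h_+\cos2\phi+h_\times\sin2\phi)$. Only the terms $\pm\frac12\sin^2\theta\cos2\phi$ in $Q_{xx}$ and $Q_{yy}$, and $Q_{xy}=\frac12\sin^2\theta\sin2\phi$, survive the azimuthal average. They give $\pm h_+/12$ and $h_\times/12$. Since \eqref{inversion} is linear and does not refer to $\hat q$, it holds for any superposition of waves.

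By isotropy, $\langle h_{ij}z\rangle$ is proportional to $Q_{ij}$. Contracting \eqref{inversion} with the strain and using $Q_{ij}Q_{ij}=2/3$ fixes the coefficient,
\begin{align}\label{hz}
\langle h_{ij}(t)\,z(t',\hat p)\rangle=2\pi Q_{ij}(\hat p)\int df\,H(|f|)\,e^{i\omega(t-t')}\,.
\end{align}

We describe the solar system in the non-rotating frame that falls freely with the Sun. In this frame the GW changes the metric only at order $h(\omega a/c)^2$, so its effect on light propagation is negligible. Let the target and the observer be at $\bm r$ and $\bm r_\oplus$, with $\bm r-\bm r_\oplus=D\hat n$. The deflection and the change in range are
\begin{align}\label{observables}
\delta\hat n=\frac{1-\hat n\hat n^{\sf T}}{D}\,(\delta\bm r-\delta\bm r_\oplus)\,,\qquad
\delta D=\hat n\cdot(\delta\bm r-\delta\bm r_\oplus)\,.
\end{align}
We write either one as $s=B(\delta\bm r-\delta\bm r_\oplus)$, with $B(t)$ evaluated on the unperturbed orbits, and assume that $D$ is bounded away from zero.

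Ref.~\cite{fink} also considers the convergence, rotation and shear of a group of asteroids. To first order, any estimate of these from point sources is a linear combination of the individual $\delta\hat n$. Their correlations and errors therefore follow from those of \eqref{observables}.

\section{Bound-orbit response functions}\label{resp}
Each body obeys \cite{mashhoon,blas}
\begin{align}\label{eom}
\ddot{\bm r}=-\nabla\Phi-\nabla U\,,\qquad \Phi=-\frac{GM_\odot}{r}\,,\qquad U=-\frac14\ddot h_{ij}r^ir^j\,.
\end{align}
If $\Phi$ is dropped and the bodies are at rest, then $\delta\bm r=\frac12h\bm r$. This gives $\delta\hat n=\frac12(1-\hat n\hat n^{\sf T})h\hat n$, the response used in \cite{asteroids,fink}.

Now keep $\Phi$. Consider an orbit with eccentricity $e<1$, period $P=2\pi/\Omega$ and mean anomaly $\ell$, and expand
\begin{align}
r^ir^j=\sum_{k=-\infty}^{\infty}M_k^{ij}e^{ik\ell}\,.
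\end{align}
In axes aligned with the ellipse, $\bm r=(a\cos E-ae,\,b\sin E,\,0)$, where $b=a\sqrt{1-e^2}$ and $\ell=E-e\sin E$. For $k\neq0$, integration by parts shows that the $k$th Fourier coefficient of $e^{imE}$ is $(m/k)J_{k-m}(ke)$. This gives the familiar moments \cite{pm}
\begin{subequations}\label{moments}
\begin{align}
M_k^{xx}&=\frac{a^2}{2k}\left[J_{k-2}-J_{k+2}-2e(J_{k-1}-J_{k+1})\right],\\
M_k^{yy}&=-\frac{b^2}{2k}\left[J_{k-2}-J_{k+2}\right],\\
M_k^{xy}&=\frac{ab}{2ik}\left[J_{k-2}+J_{k+2}-e(J_{k-1}+J_{k+1})\right],
\end{align}
\end{subequations}
where every Bessel function has argument $ke$. Also $M_0=\frac12{\rm diag}\,(a^2(1+4e^2),\,b^2,\,0)$. The motion is analytic in $\ell$, so the $M_k$ and their derivatives decay exponentially with $|k|$.

Take one Fourier mode, $h_{ij}=\tilde h_{ij}e^{i\omega t}$, with $\omega/\Omega$ not an integer. Following canonical perturbation theory \cite{hori}, regard $\Omega$ and $M_ke^{ik\ell}$ as functions of $(\bm r,\bm v)$, and define
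\begin{align}
W=\frac{\omega^2e^{i\omega t}}{4i}\sum_k\frac{\tilde h_{ij}M_k^{ij}e^{ik\ell}}{\omega+k\Omega}\,.
\end{align}
Along a Kepler orbit only $\ell$ changes, so $(\partial_t+\bm v\cdot\partial_{\bm r}-\nabla\Phi\cdot\partial_{\bm v})W=U$. Set $\delta\bm r=\partial_{\bm v}W$ and $\delta\bm v=-\partial_{\bm r}W$. Differentiating the equation for $W$ with respect to $\bm v$ and to $\bm r$ gives
\begin{align}
\delta\dot{\bm r}=\delta\bm v\,,\qquad \delta\dot{\bm v}=-(\delta\bm r\cdot\nabla)\nabla\Phi-\nabla U\,,
\end{align}
which is the linearisation of \eqref{eom}. The forced response is thus $\delta\bm r=\bm F[\tilde h]e^{i\omega t}$, with
\begin{align}\label{response}
\bm F[\tilde h]=\frac{\omega^2}{4i}\frac{\partial}{\partial\bm v}\sum_k\frac{\tilde h_{ij}M_k^{ij}e^{ik\ell}}{\omega+k\Omega}\,.
\end{align}
Any other solution differs from this by a change of the six orbital elements.

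For a circular orbit the response is elementary. Write $\delta\bm r=a\sum_j x_j\hat e_j$, with $\hat e_1$ radial, $\hat e_2$ along the motion and $\hat e_3$ along the orbital pole. The linearised equations are Hill's equations,
\begin{align}
\ddot x_1-2\Omega\dot x_2-3\Omega^2x_1=f_1\,,\qquad \ddot x_2+2\Omega\dot x_1=f_2\,,\qquad \ddot x_3+\Omega^2x_3=f_3\,,
\end{align}
where $f_j=-\frac12\omega^2\,\hat e_j\cdot h\hat e_1$. A force proportional to $e^{i\nu t}$ produces
\begin{align}\label{hillsol}
x_1=\frac{-\nu f_1+2i\Omega f_2}{\nu(\nu^2-\Omega^2)}\,,\qquad
x_2=-\frac{2i\Omega\nu f_1+(\nu^2+3\Omega^2)f_2}{\nu^2(\nu^2-\Omega^2)}\,,\qquad
x_3=\frac{f_3}{\Omega^2-\nu^2}\,.
\end{align}
With $\hat e_\pm=\hat e_1\pm i\hat e_2$, split the strain by its spin about the pole,
\begin{align}
h^{(\pm2)}=\tfrac12\hat e_\pm\cdot h\hat e_\pm\,,\qquad h^{(\pm1)}=\hat e_\pm\cdot h\hat e_3\,,\qquad h^{(0)}=\hat e_3\cdot h\hat e_3\,.
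\end{align}
The component $h^{(m)}$ oscillates at $\nu=\omega-m\Omega$. The forces follow from $h_{11}=\frac12(h^{(2)}+h^{(-2)}-h^{(0)})$, $h_{21}=\frac1{2i}(h^{(2)}-h^{(-2)})$ and $h_{31}=\frac12(h^{(1)}+h^{(-1)})$. Substituting in \eqref{hillsol} and setting $u=\omega/\Omega$, we find
\begin{subequations}\label{circresp}
\begin{align}
x_1&=\frac14\left[R(u)h^{(2)}+R(-u)h^{(-2)}\right]-\frac{u^2}{4(u^2-1)}h^{(0)}\,,\\
x_2&=\frac1{4i}\left[\Theta(u)h^{(2)}-\Theta(-u)h^{(-2)}\right]-\frac{iu}{2(u^2-1)}h^{(0)}\,,\\
x_3&=\frac14\left[V(u)h^{(1)}+V(-u)h^{(-1)}\right],
\end{align}
\end{subequations}
with the transfer functions
\begin{align}\label{transfer}
R=\frac{u^2(u-4)}{(u-1)(u-2)(u-3)}\,,\quad
\Theta=\frac{u^2(u^2-6u+11)}{(u-1)(u-2)^2(u-3)}\,,\quad
V=\frac{u}{u-2}\,.
\end{align}

\section{Angular Correlation Functions for Bound Orbits}\label{corr}
The response is linear in $h_{ij}$. By \eqref{hz}, correlating it with a pulsar amounts to replacing $\tilde h_{ij}$ with $2\pi Q_{ij}(\hat p)$. Therefore
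\begin{align}\label{correlator}
\langle s(t)\,z(t',\hat p)\rangle=\int df\,H(|f|)\,e^{i\omega(t-t')}\,B(t)\left[\bm\Gamma(t,\omega)-\bm\Gamma_\oplus(t,\omega)\right],
\end{align}
where, for the target or the observer on any elliptic orbit,
\begin{align}\label{general}
\boxed{\;\bm\Gamma=\frac{\pi\omega^2}{2i}\frac{\partial}{\partial\bm v}\sum_k\frac{Q_{ij}(\hat p)M_k^{ij}e^{ik\ell}}{\omega+k\Omega}\;}
\end{align}
For a circular orbit, let $\chi$ be the angle between the pulsar and the orbital pole. Let $\varphi$ be the pulsar's azimuth, measured from the body's current heliocentric direction. The components of $\bm\Gamma$ along $\hat e_j$ are then
\begin{subequations}\label{circular}
\begin{align}
\frac{\Gamma_1}{a}&=\frac\pi4\sin^2\chi\left[R(u)e^{2i\varphi}+R(-u)e^{-2i\varphi}\right]-\frac\pi6\frac{u^2}{u^2-1}(3\cos^2\chi-1)\,,\\
\frac{\Gamma_2}{a}&=\frac\pi{4i}\sin^2\chi\left[\Theta(u)e^{2i\varphi}-\Theta(-u)e^{-2i\varphi}\right]-\frac{i\pi}3\frac{u}{u^2-1}(3\cos^2\chi-1)\,,\\
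\frac{\Gamma_3}{a}&=\frac\pi4\sin2\chi\left[V(u)e^{i\varphi}+V(-u)e^{-i\varphi}\right].
\end{align}
\end{subequations}
These functions are complex and depend on frequency. Because the orbit singles out a plane, they also depend on more than the angle between pulsar and target.

The poles cause no ambiguity in measured quantities. Let $\Pi$ be the projection that removes the best-fitting changes of orbital elements from data on $0\le t\le T$. The solution of the linearised equations with zero initial data is an entire function of $\omega$. It differs from $\bm Fe^{i\omega t}$ by a change of elements, which $\Pi$ annihilates. Hence $\Pi[B(\bm\Gamma-\bm\Gamma_\oplus)e^{i\omega t}]$ has no poles. Equation~\eqref{correlator} is to be read with $\Pi$ applied to both sides before the frequency integration.

There are three regimes. At high frequency, away from the exponentially weak poles, expand \eqref{general} in $k\Omega/\omega$. The first term depends only on $\bm r$ and has no velocity derivative. The next two give
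\begin{align}
\bm\Gamma=\pi Q\bm r+\frac{2\pi i}{\omega}Q\bm v+O(\omega^{-2})\,.
\end{align}
Both also follow from \eqref{circular}, since $R$, $\Theta$ and $V$ all equal $1+2/u+O(u^{-2})$. With $\cos\beta=\hat n\cdot\hat p$, the astrometric pattern tends to
\begin{align}
B(\bm\Gamma-\bm\Gamma_\oplus)\to\pi\cos\beta\,(\hat p-\hat n\cos\beta)\,.
\end{align}
Its component towards the pulsar is $\frac\pi2\sin2\beta$, and minus half its divergence on the sky is $\frac\pi2(3\cos^2\beta-1)$. These are the deflection and convergence patterns of \cite{fink}. For an observer on the Earth they require $f\gg1\,{\rm yr}^{-1}$.

At low frequency the $k=0$ term dominates,
\begin{align}
\bm\Gamma=\frac{\pi\omega}{2i}\frac{\partial}{\partial\bm v}\left(Q_{ij}M_0^{ij}\right)+O(\omega^2)\,.
\end{align}
The correlation therefore vanishes as $f\to0$ for every bound orbit, whereas the free-mass pattern stays constant.

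Near a harmonic, the largest term comes from differentiating the denominator in \eqref{general}. Kepler's third law gives $\partial\Omega/\partial\bm v=-3\bm v/(\Omega a^2)$, so
\begin{align}\label{pole}
\bm\Gamma=\frac{3\pi ik^3\Omega}{2a^2}\,\frac{Q_{ij}M_{-k}^{ij}e^{-ik\ell}}{(\omega-k\Omega)^2}\,\bm v+O\!\left(\frac1{\omega-k\Omega}\right).
\end{align}
For a circular orbit only $k=2$ has a double pole, and \eqref{pole} becomes $\Gamma_2\simeq3\pi ia\sin^2\chi\,e^{2i\varphi}/(u-2)^2$. This agrees with \eqref{circular}, where $\Theta\simeq-12/(u-2)^2$. The resonant correlation is thus greatest for pulsars in the orbital plane. Note also that $\Theta$, whose free-mass value is $1$, is negative throughout $1<u<3$. For $P=5$~yr this band is $6$--$19$~nHz.

\section{Signal-to-Noise after Orbit Fitting}\label{snr}
Equation~\eqref{inversion} allows a PTA to predict the motion of the asteroids. Take $N_p$ pulsars with independent, uniformly distributed directions and measured redshifts $z_a$. Their instrumental noise has the one-sided spectrum $S_n=2\omega^2\sigma_p^2\Delta T_p$, for timing error $\sigma_p$ and cadence $\Delta T_p$. We treat the PTA record as stationary, and averages below include the pulsar directions.

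By \eqref{inversion}, each tensor $12Q(\hat p_a)z_a$ is an unbiased estimate of $h$ in every realisation of the background. Its one-sided spectrum, summed over components, is $96(S_h/3+S_n)$, of which $2S_h$ belongs to $h$. The mean over pulsars therefore has an isotropic error, uncorrelated with $h$, with spectrum $(30S_h+96S_n)/N_p$. The Wiener-filtered estimate is
\begin{align}\label{wiener}
\hat h_{ij}(f)=w(f)\frac{12}{N_p}\sum_aQ_{ij}(\hat p_a)z_a(f)\,,\qquad w=\frac{N_p}{N_p+15+48S_n/S_h}\,.
\end{align}
Both $\langle\hat h\hat h\rangle$ and $\langle\hat hh\rangle$ are given by \eqref{hh} with $S_h$ replaced by
\begin{align}
S(f)=w(f)S_h(f)\,.
\end{align}
This includes the noise from the pulsar terms and the higher multipoles, and does not assume that the PTA signal is weak.

The data $d_I$ for body $I$ contain the signal $s_I$, errors in the orbital elements, and independent white noise. The noise has standard deviation $\sigma_I$ per component at cadence $\Delta T$. For dense sampling the natural inner product is
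\begin{align}
(d,d')=\sum_I\frac1{\sigma_I^2\Delta T}\int_0^Tdt\;d_I\cdot d_I'\,.
\end{align}
Let $\Pi$ project orthogonally to the changes of all six elements of every body and of the observer. Let $\hat s$ be the signal computed from $\hat h$, and form the cross-correlation $X=(\Pi\hat s,d)$.

We define the SNR as the mean of $X$ divided by its standard deviation when the asteroid data contain no GW signal. That mean and that variance both equal $\langle(\Pi\hat s,\Pi\hat s)\rangle$, so
\begin{align}\label{snrdef}
{\rm SNR}^2=\langle(\Pi\hat s,\Pi\hat s)\rangle\,.
\end{align}
By the Cauchy--Schwarz inequality, no template that is independent of the survey noise can exceed the value of \eqref{snrdef} at $w=1$. This ceiling also covers the convergence and shear of asteroid groups. For comparison, the same statistic with the free-mass response, $N$ identical bodies and the cut $f>1/T$ of \cite{fink} gives
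\begin{align}\label{free}
{\rm SNR}^2_{\rm free}=\frac{NT}{10\,\sigma^2\Delta T}\int_{1/T}^\infty df\,S(f)\,.
\end{align}

We now evaluate \eqref{snrdef} at large $T$, under three assumptions. First, $f^4S$ is bounded and continuous, as it is for $S_h\propto f^{-\gamma}$ with $1\le\gamma\le4$. Second, no target shares a double-pole frequency with the observer. Third, the orbits are determined by the data, in the sense that the normalised fit modes have a non-singular limiting Gram matrix.

Use non-singular canonical elements that include the mean longitude $\lambda$ and its conjugate $L=\Omega a^2$. Because of $\Pi$, we may take all perturbations to vanish at $t=0$. The rate of change of each element is the second derivative of the strain multiplied by a bounded periodic function. By Parseval's theorem, the integral of such a term has variance $O(T)$. The only other term is $(d\Omega/dL)\delta L=-3\delta L/a^2$, which appears in $\delta\dot\lambda$. Since $\delta\dot L=-\partial U/\partial\lambda$, the predicted displacement is, in root mean square,
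\begin{subequations}\label{drift}
\begin{align}
\delta\bm r&=\frac{\bm v}{\Omega}\,\xi(t)+O(T^{1/2})\,,\qquad \xi(t)=\int_0^tdt'\,(t-t')\,\eta(t')\,,\\
\eta&=-\frac3{4a^2}\,\frac{d^2\hat h_{ij}}{dt^2}\sum_kikM_k^{ij}e^{ik\ell}\,.
\end{align}
\end{subequations}

For a fixed square-integrable function $y$, the Fourier transform of $y(t/T)e^{ik\ell}$ concentrates at the $k$th harmonic as $T$ grows. Different harmonics become orthogonal, and each samples the continuous function $f^4S$ at one frequency. The decay of $M_k$ allows the limit to be taken term by term. Using \eqref{hh},
\begin{subequations}
\begin{align}
T^{-3}\langle\xi(\tau T)\xi(\tau'T)\rangle&\to\mathcal D\,K(\tau,\tau')\,,\qquad K=\int_0^{\min(\tau,\tau')}dx\,(\tau-x)(\tau'-x)\,,\label{kernel}\\
\mathcal D&=\frac{18}5\Omega^4\sum_{k\ge1}g_k(e)\,S(k/P)\,,\qquad g_k=\frac{k^6|\Lambda M_k|^2}{16a^4}\,.
\end{align}
\end{subequations}
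The left side of \eqref{kernel} is uniformly bounded. The $g_k$ are the Peters--Mathews functions \cite{pm}, with $g_k(0)=\delta_{k2}$, and for $w=1$ the constant $\mathcal D$ describes the known diffusion of the mean motion \cite{hui,blas}. The same argument and our second assumption show that the drifts of target and observer are asymptotically uncorrelated.

It remains to apply $\Pi$. For each orbit, five fit modes are periodic, including $\bm v$. The sixth is $\bm r-\frac32t\bm v$, which changes $a$. These two named modes remove the least-squares line from $\xi$, up to a displacement $O(T^{1/2})$. Call the remainder $\xi_\perp$.

The fit removes nothing else at leading order. Indeed, the overlap of the remaining signal with any normalised fit mode is a sum of integrals of $\xi_\perp$, times $1$ or $t/T$, times a bounded quasi-periodic function. By \eqref{kernel} and dominated convergence, that function can be replaced by its mean in the leading variance. The integral then vanishes, because $\xi_\perp$ is orthogonal to $1$ and $t$. With a non-singular Gram matrix, the whole projection is therefore of lower order.

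The kernel $K$ has trace $1/12$. A normalised polynomial $p$ on $[0,1]$ carries the part $\int_0^1dx\,[\int_x^1d\tau\,(\tau-x)p(\tau)]^2$ of this trace. For the Legendre polynomials of degree $0$, $1$ and $2$, these parts are $1/20$, $13/420$ and $1/504$. Removing the first two leaves $1/420$, so the time-averaged variance of $\xi_\perp$ is asymptotically $\mathcal DT^3/420$. We conclude that
\begin{align}\label{law}
\boxed{\;{\rm SNR}^2=\frac{T^4}{420}\sum_I\frac{\mathcal G_I\mathcal D_I+\mathcal G_{I\oplus}\mathcal D_\oplus}{\sigma_I^2\Delta T}+o(T^4)\;}
\end{align}
where $\mathcal G_I$ and $\mathcal G_{I\oplus}$ are the time averages of $|B_I\bm v_I/\Omega_I|^2$ and $|B_I\bm v_\oplus/\Omega_\oplus|^2$. The result holds for astrometry or ranging, at any eccentricity and inclination.

One may also fit a constant $\dot a$ for each orbit, as the Yarkovsky effect requires \cite{yarkovsky}. This adds a mode $t^2\bm v+O(t)$, which removes the polynomial of degree 2. The factor $1/420$ then becomes $1/420-1/504=1/2520$, and the growth ${\rm SNR}\propto T^2$ is unchanged.

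\section{Forecasts for Finite Surveys and Sensitivity}\label{forecast}
A survey covers only a few main-belt periods, so we also need a result with no asymptotic remainder. Consider $N\ge7$ equally spaced asteroids on a circular orbit with $P=5$~yr ($a=2.92$~au). They are observed continuously from a coplanar circular orbit of period one year, for a time $T=jP$ with integer $j\ge2$. Let $S_h\propto f^{-\gamma}$ with $1\le\gamma\le4$. We will show that, with all orbits fitted,
\begin{align}\label{bound}
\boxed{\;{\rm SNR}^2\ge\frac3{700}\,\frac{N\,(\Omega T)^4}{\sigma^2\Delta T}\,S(2/P)\;}
\end{align}
This is half of the asteroid term in \eqref{law} with $\mathcal G_I=1$. The method is to find a combination of the data that the fit cannot alter.

Put $\epsilon=a_\oplus/a=5^{-2/3}$, $\psi=\lambda-\lambda_\oplus$ and $\zeta=x_1+ix_2$. The apparent ecliptic longitude $\vartheta$ is the argument of $e^{i\lambda}(1+\zeta)-\epsilon e^{i\lambda_\oplus}(1+\zeta_\oplus)$. Linearising,
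\begin{align}\label{longitude}
\frac{D^2}{a^2}\,\delta\vartheta={\rm Im}\left[\zeta+\epsilon^2\zeta_\oplus-\epsilon\zeta e^{i\psi}-\epsilon\zeta_\oplus e^{-i\psi}\right].
\end{align}
Let $\nu_T=2\pi/T$ and $q=4j$, so that $\Omega=j\nu_T$ and $|\dot\psi|=q\nu_T$. Define
\begin{subequations}\label{test}
\begin{align}
Z&=\sum_Ie^{2i\lambda_I(0)}\int_0^Tdt\;g(t)\,\frac{D_I^2}{a^2}\,\delta\vartheta_I\,,\\
g(t)&=\cos\nu_Tt-c_q\cos[(q-1)\nu_Tt]\,,\qquad c_q=\frac{2q-1}{q^2-1}\le\frac5{21}\,.
\end{align}
\end{subequations}
The terms of \eqref{longitude} that contain $\zeta_\oplus$ have harmonics $0$ and $\pm1$ in $\lambda_I(0)$. They cancel in the sum, for \emph{any} displacement $\zeta_\oplus(t)$ of the observer.

A change of an asteroid's elements makes $\zeta$ a combination of $1$, $t$ and $e^{\pm i\Omega t}$. In \eqref{longitude} this produces $t$, $te^{\pm iq\nu_Tt}$, and Fourier modes at multiples of $j\nu_T$. The function $g$ is orthogonal to $t$, and to those Fourier modes because $j\ge2$. For $m=1$ and $m=q-1$,
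\begin{align}
\int_0^Tdt\;t\cos(m\nu_Tt)\,e^{iq\nu_Tt}=\frac{T}{i\nu_T}\frac q{q^2-m^2}\,,
\end{align}
so our choice of $c_q$ cancels the remaining terms. Thus $Z$ is unaffected by the fit.

Now evaluate $Z$ on the predicted signal. By \eqref{circresp}, $\zeta$ has harmonics $0$ and $\pm2$ in $\lambda_I(0)$, while $\zeta e^{i\psi}$ has harmonics $\pm1$ and $3$. Only the $h^{(2)}$ term of $x_2$ survives the sum. Its two-sided spectrum is $S/5$, so
\begin{align}
\langle|Z|^2\rangle=\frac{N^2}{80}\,\mathcal I\,,\qquad \mathcal I=\int df\,S(|f|)\,\Theta^2(u)\,|\tilde g(\omega-2\Omega)|^2\,,
\end{align}
where $\tilde g(\nu)=\int_0^Tdt\,g\,e^{i\nu t}$. For $N\ge7$, the real and imaginary parts of the weight in \eqref{test} are orthogonal and have equal norm. Also $\sum_I(D_I/a)^4=N(1+4\epsilon^2+\epsilon^4)$ and $\int g^2dt=T(1+c_q^2)/2$. Bessel's inequality applied to \eqref{snrdef} gives
\begin{align}\label{bessel}
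{\rm SNR}^2\ge\frac{N\,\mathcal I}{20\,\sigma^2\Delta T\;T\,(1+c_q^2)(1+4\epsilon^2+\epsilon^4)}\,.
\end{align}

To bound $\mathcal I$, pair the frequencies $u=2\pm x$ with $0<x<1$, and label them by $\pm$. From \eqref{transfer},
\begin{align}
\Theta_+\Theta_-=\frac{(4-x^2)^2(9+2x^2+x^4)}{x^4(1-x^2)^2}\ge\frac{144}{x^4}\left(1+\frac{3x^2}4\right)^2.
\end{align}
Write $S_0=S(2/P)$ and $y_\pm=1\pm x/2$. By \eqref{wiener}, $S_0/S_\pm=\alpha y_\pm^\gamma+(1-\alpha)y_\pm^{2\gamma+2}$ for some $0\le\alpha\le1$. Since $y_+y_-\le1$ and $\gamma+2\le6$,
\begin{align}
\frac{S_0^2}{S_+S_-}\le1+\alpha(1-\alpha)\left(y_+^{\gamma+2}+y_-^{\gamma+2}-2\right)\le1+\frac{y_+^6+y_-^6-2}4\le1+3x^2\,.
\end{align}
As $(1+3x^2/4)^4\ge1+3x^2$, the inequality of arithmetic and geometric means yields $S_+\Theta_+^2+S_-\Theta_-^2\ge288S_0/x^4$. The function $|\tilde g|$ is even and $2\nu_T\le\Omega$, so
\begin{align}
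\mathcal I\ge144\,\Omega^4S_0\int_{|\nu|<2\nu_T}\frac{d\nu}{2\pi}\frac{|\tilde g(\nu)|^2}{\nu^4}\,.
\end{align}

Direct integration gives
\begin{align}
\tilde g=\tilde g_1\left[1-c_q\frac{\nu_T^2-\nu^2}{(q-1)^2\nu_T^2-\nu^2}\right],\qquad \tilde g_1=\frac{\nu\,(e^{i\nu T}-1)}{i(\nu^2-\nu_T^2)}\,.
\end{align}
On the range of integration the bracket is at least $1-5/1029$, and its square exceeds $0.990$. The function $-\tilde g_1/\nu^2$ is the transform of $(1-\cos\nu_Tt)/\nu_T^2$, whose squared norm is $3T/(2\nu_T^4)$. For $|\nu|>2\nu_T$ we have $|\tilde g_1|^2/\nu^4\le64/(9\nu^6)$. That region therefore holds at most a fraction $2/(135\pi^2)<0.002$ of the squared norm.

Finally, $1+c_q^2<1.057$ and $1+4\epsilon^2+\epsilon^4<1.482$. The coefficient of $N(\Omega T)^4S_0/(\sigma^2\Delta T)$ in \eqref{bessel} is thus at least
\begin{align}
\frac{27}{40\pi^4}\times\frac{0.990\times0.998}{1.057\times1.482}>4.37\times10^{-3}>\frac3{700}\,,
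\end{align}
which proves \eqref{bound}.

Table~\ref{tab} evaluates the bound with parameters taken from \cite{fink}: $N=5\times10^6$, $N_p=36$, $\sigma_p=320$~ns and $\Delta T_p=14$~days. We use longer surveys than that work and omit intrinsic pulsar red noise. We therefore compare with \eqref{free}, which applies the same statistic and noise model to the free-mass response.

The first spectrum is the flat benchmark of \cite{fink}, $fH=10^{-30}$, or $h_c=7.1\times10^{-15}$ in PTA conventions. The second is the supermassive black hole binary (SMBHB) spectrum $h_c=2.4\times10^{-15}(f\,{\rm yr})^{-2/3}$ \cite{nanograv}. With $f_0=2/P$ we have $w=w_0/[1+\mu(f/f_0)^{\gamma+2}]$, where $w_0=36/51$ and $\mu=0.373$ and $0.959$ respectively. For the flat spectrum, the integral in \eqref{free} equals $\frac13w_0h_c^2\ln[1+(f_0T)^3/\mu]$. For the SMBHB spectrum it is less than $\frac34w_0h_c^2(f_0)(f_0T)^{4/3}$.

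\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
Spectrum & $\sigma$ & $\Delta T$ & $T$ & Free masses, \eqref{free} & Bound orbits, \eqref{bound}\\
\hline
Flat & 50 mas & 14 d & 10 yr & $3.7\times10^{-4}$ & $>3.9\times10^{-3}$\\
SMBHB & 50 mas & 14 d & 10 yr & $<3.9\times10^{-4}$ & $>2.0\times10^{-3}$\\
Flat & 0.5 mas & 1 d & 20 yr & $0.23$ & $>5.8$\\
SMBHB & 0.5 mas & 1 d & 20 yr & $<0.33$ & $>3.0$\\
\hline
\end{tabular}
\caption{Cross-correlation SNR for the idealised ring with white measurement noise. All entries are direct evaluations of the formulae in the text.}
\label{tab}
\end{table}

The frequency dependence of the sensitivity is set by the distribution of orbital periods. Let $p(f)$ be the probability density of $2/P$ in a population of circular orbits. The asteroid term of \eqref{law} then has the form of \eqref{free}, with its integrand multiplied by
\begin{align}
G(f)=\frac{3\pi^4}{35}\,\mathcal G\,fp(f)\,(fT)^3\,.
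\end{align}
For coplanar orbits $\partial\vartheta/\partial\lambda=\sum_{k\ge0}\epsilon^k\cos k\psi$, so $\mathcal G=1+\epsilon^2/[2(1-\epsilon^2)]$. A belt uniform in $\ln a$ between $2.1$ and $3.3$~au covers $11$--$21$~nHz, with $fp\simeq1.5$. At $16$~nHz and $T=20$~yr, the leading-order gain is $G\simeq10^4$, or about $100$ in strain, for spectra that are smooth on the scale $1/T$.

\section{Discussion}\label{disc}
We have derived the correlation between pulsar redshifts and the direction or range of a solar system body, with both body and observer bound to the Sun. It reduces to the patterns of \cite{fink} well above the orbital frequencies, and differs from them at leading order in the PTA band. Finite-distance corrections \cite{perna,zhou} are controlled by $\omega D/c$ and cannot reproduce this difference, which is controlled by $\Omega/\omega$.

Binding removes the response at the lowest frequencies, but the resonant drift more than compensates for the spectra considered here, even after every orbit has been fitted. Since ${\rm SNR}\propto T^2\sqrt{N/\Delta T}/\sigma$, doubling the duration of a survey is worth sixteen times as many targets. The statistic \eqref{test} also rejects errors in the Earth's position, which would otherwise enter both data sets.

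The forecasts are idealised, and do not establish that a detection is feasible. At 50~mas the SNR remains far below one. The finite-duration bound assumes a single circular ring and uninterrupted coverage, and for general populations we have only the asymptotic law \eqref{law}. We have neglected the finite span of the PTA, its red noise and its timing-model fits, all of which lower $w$. The signal of a ring also lies in a few modes, so the realised SNR will scatter substantially about the ensemble value.

The most serious omission is unmodelled forces on the asteroids. A constant Yarkovsky drift can be fitted, at an asymptotic cost of $\sqrt6$ in SNR. Perturbations by bodies of uncertain mass \cite{fedderke} are harder to remove, and the orbit integrates them just as it integrates the GW force. They may dominate at the precision assumed in the last two rows of Table~\ref{tab}. Assessing them requires a full ephemeris model. Equations~\eqref{hz} and \eqref{wiener} carry over unchanged to that setting, because they do not depend on the orbital dynamics.

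\end{document}
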